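\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PS}{\mathcal{P}_{\Sigma}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\Pair}{\mathrm{Pair}^{\mathrm{an}}}
\newcommand{\PD}{\mathrm{Pair}^{\gamma,\mathrm{an}}}
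\newcommand{\RGc}{R\Gamma_{\mathrm{cris}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Crys}{CrysCoh}
\DeclareMathOperator{\Cris}{Cris}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator*{\colim}{colim}

\title{Derived crystalline cohomology, finitely many variables at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mao's comparison between derived, site-theoretic and
classical crystalline cohomology, including animated bases and Hodge
filtrations. The \v{C}ech--Alexander complex is the \v{C}ech conerve of a base
change of the augmentation $\Omega^*_{\Z[X]}\to\Z[X]$. Descent along this map is
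formal when $X$ is finite, and for quasisyntomic algebras a single
Tor-amplitude estimate allows the passage to infinite $X$.

The necessary foundations, among them the projective generation of surjections
of animated rings, are proved by checking on two generators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first recall the comparison theorem and its history. We then describe how
the present proof works and where it departs from the original one.

\subsection{Background and main results}

There are two ways to define the crystalline cohomology of an algebra $R$ over
a PD-ring. One can take the limit of the PD-thickenings of $R$, or one can
resolve $R$ and take a colimit of de Rham complexes. Bhatt compared the two for
syntomic algebras \cite[\S3]{Bh}. Mao \cite{Mao} constructed both theories over
an animated base, without any completion, and extended the comparison to
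\emph{quasisyntomic} algebras: those which are flat and whose cotangent complex
has Tor-amplitude in $[0,1]$. Our purpose is to give a simpler proof of this
result, the main theorem of \cite{Mao} on derived crystalline cohomology.

\begin{theorem}[Mao, {\cite[\S1.1 and \S4.4]{Mao}}]\label{thm:main}
Let $(A\onto A'',\gamma)$ be an animated PD-pair and $R$ an animated
$A''$-algebra.
\begin{enumerate}
\item The comparison map of Hodge-filtered $\mathbb{E}_\infty$-algebras
\[
 c\colon\Crys_{R/A}\longrightarrow R\Gamma(\Cris(R/A),\cO)
\]
from derived crystalline cohomology to the cohomology of the affine crystalline
site is an equivalence on associated graded pieces. It is an equivalence if
$\pi_0R$ is a finitely generated $\pi_0A''$-algebra, or if $A$ is bounded above
and $R$ is quasisyntomic over $A''$.
\item Suppose that $A$ and $A''$ are static and that $R$ is quasisyntomic over
$A''$. Then the target of $c$ is also the Hodge-filtered cohomology of the
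static affine crystalline site. Its map to the classical crystalline cohomology
$\RGc(R/A)$ is
\begin{enumerate}
\item an equivalence, if $p$ is nilpotent in $A$;
\item an equivalence after derived $p$-completion, if $A$ is $p$-torsion free.
\end{enumerate}
\end{enumerate}
\end{theorem}

The definitions rest on the following result, which is listed first among the
main theorems of \cite{Mao}. Mao deduces it from a linear analogue involving
Smith ideals, and remarks that a direct proof is possible. We give one.

\begin{theorem}[Mao, {\cite[\S3.2]{Mao}}]\label{thm:proj}
The $\infty$-category of surjections of animated rings is projectively
generated. The surjections $\Z[X,Y]\onto\Z[X]$, $Y\mapsto0$, for finite sets
$X,Y$, form a set of compact projective generators.
\end{theorem}

No result of \cite{Mao} is used in the proofs. The parts of that paper on
prisms and on Illusie's question are not treated here.

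Several related results are known. Mao's argument in characteristic $p$ is
adapted from Li--Liu \cite{LL}. Bhatt--Lurie prove a prismatic analogue under
hypotheses of the same two kinds \cite[Thm~7.20]{BL}. Magidson \cite{Mag}
characterizes derived crystalline cohomology by a universal property, and
Antieau \cite[\S6]{An} discusses \v{C}ech--Alexander descent for
Hodge-completed derived de Rham cohomology.

\subsection{Main techniques}

Put $C=\Crys_{R/A}$. For a family $X$ of elements of $R$, consider
\[
 C_X=C\otimes_{\Omega^*_{\Z[X]}}\Z[X].
\]
If $X$ generates $R$, then $C_X$ is the animated PD-envelope of $A[X]\onto R$,
and the \v{C}ech--Alexander complex is the \v{C}ech conerve of $C\to C_X$. So
the question is whether $C$ is recovered by descent along this map.

The point is to ask this question for \emph{every} family $X$, generating or
not. If $X$ is finite, the answer is yes for a formal reason: the module
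$\Omega^*_{\Z[X]}$ is a finite extension of $\Z[X]$-modules. In general the
conerve is the filtered colimit of the conerves attached to the finite
subfamilies of $X$. This colimit commutes with totalization as soon as all
terms are uniformly bounded above. In the quasisyntomic case we prove such a
bound (Proposition~\ref{prop:bound}). The same bound shows that the envelopes
are static, which gives part (2) of the theorem.

This removes the following ingredients of \cite{Mao}:
\begin{itemize}
\item the Katz--Oda filtration, and the cosimplicial homotopies used to
contract its graded pieces;
\item the second descent argument, on conjugate-graded pieces, with its
bicosimplicial descent along the relative Frobenius;
\item the separate theory of conjugate filtrations on PD-envelopes;
\item the computations of Bhatt and Illusie which identify an envelope with a
derived de Rham complex. They are replaced by a one-variable argument over $\Z$
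(Proposition~\ref{prop:env}).
\end{itemize}

The remaining ingredients have known sources. The reduction to descent in the
base is Mao's. The bound is proved with tools from \cite{Bh,LL,Mao}: the
Cartier isomorphism, the flatness of Frobenius on a polynomial ring, and
checking one prime at a time. The argument for finite $X$ is the basic argument
of Mathew's theory of descendability \cite[\S3]{Mat}, which was applied to
prismatic cohomology in \cite[\S8]{BS}. Formula \eqref{eq:dR}, which we take as
a definition, is the transitivity formula of \cite[\S4.1]{Mao}; see also
\cite{GL} and the collapse formula of \cite[\S2]{An}. Our contribution is the
reduction to finite non-generating families, and the resulting organization of
the proof.

\subsection{Structure of article}

Section~\ref{sec:prep} lists the standard results that we quote.
Section~\ref{sec:pairs} sets up animated PD-pairs and proves
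Theorem~\ref{thm:proj}. Section~\ref{sec:crys} defines derived crystalline
cohomology and establishes the two propositions mentioned above.
Section~\ref{sec:site} proves Theorem~\ref{thm:main}.

\subsection{Notations and terminology}

Tensor products and exterior powers are derived. A module is
\emph{$n$-truncated} if its homotopy groups vanish in degrees $>n$, and
\emph{static} if they vanish in degrees $\neq0$. A map of animated rings is
\emph{surjective} if it is so on $\pi_0$.

A module $W$ has \emph{Tor-amplitude $\le n$} if $W\otimes M$ is $n$-truncated
for all static modules $M$. By the Postnikov tower, $W\otimes M$ is then
$(n+m)$-truncated for all connective $m$-truncated $M$. Flat modules are the
connective modules of Tor-amplitude $\le0$ \cite[Thm~7.2.2.15]{HA}.

We write $\DF=\Fun((\N,\ge),D(\Z))$, with the Day convolution. A \emph{filtered
algebra} is an $\mathbb{E}_\infty$-algebra in $\DF$; pushouts of filtered
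algebras are relative tensor products. The functors $\Fil^0$ (the underlying
object) and $\gr$ are symmetric monoidal, preserve limits and colimits, and
jointly detect equivalences. Filtered commutative dg algebras and their
filtered dg modules define algebras and modules in $\DF$.

\section{Preparations}\label{sec:prep}

This section contains one categorical lemma and three classical facts.

\subsection{Projectively generated categories}

Let $\cC^0$ be a small $\infty$-category with finite coproducts, and
$\PS(\cC^0)$ the $\infty$-category of presheaves on it which send finite
coproducts to products. A functor $f$ from $\cC^0$ to a cocomplete
$\infty$-category extends uniquely to a functor on $\PS(\cC^0)$ preserving
sifted colimits, its \emph{left derived functor}. The extension preserves all
colimits if $f$ preserves finite coproducts. It is fully faithful if $f$ is
fully faithful with values in compact projective objects
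\cite[Props~5.5.8.15 and 5.5.8.22]{HTT}.

\begin{lemma}\label{lem:gen}
Let $\cC$ be a locally small cocomplete $\infty$-category, and $S$ a set of
objects such that the functors $\Map(s,-)$, $s\in S$, preserve sifted colimits
and are jointly conservative. Let $\cC^0$ be spanned by the finite coproducts
of objects of $S$. Then $\PS(\cC^0)\to\cC$ is an equivalence.
\end{lemma}

\begin{proof}
By the results just recalled, this functor is fully faithful and preserves
colimits. Its right adjoint is the restricted Yoneda functor, which is
conservative by assumption.
\end{proof}

In this situation, a natural transformation between colimit-preserving functors
on $\cC$ is an equivalence once it is so on $S$. We call this \emph{checking on
generators}.

\subsection{Classical facts}

\begin{fact}[Cartier, {\cite[Thm~7.2]{Ka}}]\label{fact:cartier}
For a polynomial $\Fp$-algebra $S$, there is a natural isomorphism of graded
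rings $\Omega^*_{S/\Fp}\cong H^*(\Omega^*_{S/\Fp},d)$, given by $s\mapsto s^p$
in degree $0$.
\end{fact}

\begin{fact}[{\cite[I.4.3.2 and V.4.2]{Il}, \cite[\S25.2]{SAG}}]
\label{fact:wedge}
Let $F\to L\to G[1]$ be a cofiber sequence over an animated ring, with $F$ and
$G$ flat. Then $\bigwedge^iL$ has a finite filtration with graded pieces
$\bigwedge^{i-b}F\otimes\Gamma^b(G)[b]$, $0\le b\le i$, and the modules
$\bigwedge^{i-b}F$ and $\Gamma^b(G)$ are flat.
\end{fact}

\begin{fact}[{\cite[Tag~07JN]{St}}]\label{fact:CA}
Let $(A,I,\gamma)$ be a PD-pair with $p$ nilpotent in $A$, let $R$ be an
$A/I$-algebra, and let $P\onto R$ be a surjection from a polynomial
$A$-algebra. The classical crystalline cohomology $\RGc(R/A)$ is computed by
the cosimplicial ring of classical PD-envelopes, relative to $\gamma$, of the
surjections $P^{\otimes_A(\bullet+1)}\onto R$.
\end{fact}

\section{Animated pairs and PD-pairs}\label{sec:pairs}

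We recall Mao's definitions and prove the few properties that will be needed.

\subsection{Animated pairs}

Let $\Pair$ be the $\infty$-category of surjections $Q\onto Q''$ of animated
rings. It is closed under colimits in the $\infty$-category of all maps of
animated rings.

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
The objects
\[
 u=(\Z[x]=\Z[x]),\qquad v=(\Z[y]\onto\Z)
\]
corepresent the underlying anim\ae{} of $Q$ and of $I=\fib(Q\to Q'')$. As
functors to $D(\Z)$, both $Q$ and $I$ preserve sifted colimits, and together
they detect equivalences. Both are connective, the second by surjectivity. On
connective complexes, the underlying anima functor is conservative and
preserves sifted colimits. So Lemma~\ref{lem:gen} applies to $\{u,v\}$. The
finite coproducts of $u$ and $v$ are the \emph{standard pairs}
$\Z[X,Y]\onto\Z[X]$.
\end{proof}

\subsection{Animated PD-pairs}

A \emph{standard PD-pair} is the classical PD-envelope
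$\Gamma_{\Z[X]}(Y)\onto\Z[X]$ of a standard pair. It is the free PD-pair on
elements $X$ of the ring and elements $Y$ of the ideal.

\begin{definition}
The $\infty$-category $\PD$ of \emph{animated PD-pairs} is $\PS$ of the
category of standard PD-pairs. The functor $\Env\colon\Pair\to\PD$ is the left
derived functor of the classical envelope on standard pairs. Its right adjoint
$U$ is the restriction of presheaves.
\end{definition}

The functor $U$ preserves sifted colimits, and sends a standard PD-pair to its
underlying surjection. The rings involved are free over $\Z$, and coproducts of
standard PD-pairs are given by their tensor products. Hence $U$ preserves all
colimits. We write $UB=(B\onto B'')$, using the same letter for an animated
PD-pair and its underlying ring. For an animated ring $S$, put
$\iota S=\Env(S=S)$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item We have $U\iota S=(S=S)$. The functor $\iota$ is left adjoint to the
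underlying ring functor, and right adjoint to $B\mapsto B''$.
\item Classical PD-pairs form the full subcategory of $\PD$ spanned by those
$B$ for which $B$ and $B''$ are static.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first adjunction is a composite of two adjunctions. The unit
$(S=S)\to U\iota S$ is an equivalence for $S=\Z[x]$, hence for all $S$. The
resulting map $\Map(B,\iota S)\to\Map(B'',S)$ is the identity of $S$ for
$B=\Env u$, and a map of contractible anim\ae{} for $B=\Env v$. Hence it is an
equivalence for all $B$.

(2) The rings $B$ and $B''$ are static exactly when the values $B$ and $I$ of
the presheaf on the two generators are sets and $I\to B$ is injective. Such a
presheaf consists of sets $I\subseteq B$ with an operation
$B^X\times I^Y\to B$ for each element of $\Gamma_{\Z[X]}(Y)$. These operations
are compatible with substitution, and those given by elements of the PD-ideal
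land in $I$. Among them are ring operations and maps $\gamma_n$, which satisfy
the axioms of a PD-pair because these hold in the standard PD-pairs.
Conversely, a PD-pair defines such a presheaf by evaluation. Since every
operation is a composite of ring operations and maps $\gamma_n$, the two
constructions are mutually inverse, on objects and on morphisms.
\end{proof}

\begin{construction}\label{cons:env}
Let $B$ be an animated PD-pair and $B''\onto R$ a surjection. The
\emph{relative animated PD-envelope} is
\[
 D=B\amalg_{\Env(B\onto B'')}\Env(B\onto R).
\]
By adjunction, for each animated PD-pair $T$ under $B$,
\begin{equation}\label{eq:univ}
 \Map_{B/}(D,T)\simeq\Map_{B''/}(R,T'').
\end{equation}
Taking $T$ in the image of $\iota$ shows that $D''\simeq R$.
\end{construction}

\section{Derived crystalline cohomology}\label{sec:crys}

The whole theory is encoded in one natural transformation, the augmentation of
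the absolute de Rham complex. We define it, compute it on envelopes, and prove
the Tor-amplitude estimate.

\subsection{Derived de Rham cohomology}

\begin{construction}
Let $B=\Gamma_{\Z[X]}(Y)$ be a standard PD-pair with ideal $I$. Let
$\Omega^*_B$ be its PD de Rham complex over $\Z$, in which
$d\gamma_n(y)=\gamma_{n-1}(y)\,dy$, with the Hodge filtration
$\Fil^m\Omega^i_B=I^{[m-i]}\Omega^i_B$. It is augmented to $B$ with its
PD-filtration. The monomials $x^\alpha\gamma_\beta(y)\,dx_K\,dy_L$ form a basis
adapted to the filtration, such a monomial having filtration degree
$|\beta|+|K|+|L|$. It follows that both filtered algebras take finite
coproducts to tensor products in $\DF$. Left deriving gives a natural
transformation
\[
 \varepsilon\colon\Omega(B)\longrightarrow\cO(B)
\]
between colimit-preserving functors from $\PD$ to filtered algebras. The
algebra underlying $\cO(B)$ is $B$.
\end{construction}

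\begin{definition}
For a map $A\to B$ in $\PD$ and an animated $A''$-algebra $R$, put
\begin{equation}\label{eq:dR}
 \dR_{B/A}=\Omega(B)\otimes_{\Omega(A)}\cO(A),\qquad
 \Crys_{R/A}=\dR_{\iota R/A}.
\end{equation}
The transformation $\varepsilon$ induces an \emph{augmentation}
$\dR_{B/A}\to\cO(B)$.
\end{definition}

\begin{remark}
These are the Hodge-filtered objects of \cite[\S\S4.1--4.2]{Mao}. There, $\dR$
is left derived from the relative PD de Rham complexes $\Omega^*_{B/A}$ of the
maps $A\to B=A\amalg T$ with $A$ and $T$ standard. These maps generate the
arrow category by Lemma~\ref{lem:gen}. For them we have
$\Omega^*_B=\Omega^*_A\otimes\Omega^*_T$ and
$\Omega^*_{B/A}=A\otimes\Omega^*_T$, so the natural map
$\Omega^*_B\otimes_{\Omega^*_A}A\to\Omega^*_{B/A}$ is a filtered equivalence,
compatible with augmentations. As \eqref{eq:dR} preserves sifted colimits, the
two definitions agree.
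\end{remark}

\begin{lemma}[Poincar\'e lemma]\label{lem:poincare}
The map $\Omega(B)\to\Omega(\iota B'')$ is an equivalence. Consequently,
$\dR_{B/A}\simeq\Crys_{B''/A}$. Moreover, $\Fil^0\Omega(B)\otimes\Q\simeq\Q$.
\end{lemma}

\begin{proof}
We check on generators. For $\Env u$ the map is the identity. For $\Env v$ it
is $\Omega^*_{\Gamma_\Z(y)}\to\Z$. This is a filtered equivalence, since for
$n\ge1$ the differential sends the basis element $\gamma_n(y)$ to the basis
element $\gamma_{n-1}(y)\,dy$ of the same filtration degree. For the last
assertion, it remains to observe that $\Omega^*_{\Q[x]}\simeq\Q$.
\end{proof}

\subsection{Relative animated PD-envelope}

\begin{proposition}\label{prop:env}
In Construction~\ref{cons:env}, the augmentation
$\Crys_{R/B}\simeq\dR_{D/B}\to\cO(D)$ is an equivalence of filtered algebras.
\end{proposition}

\begin{proof}
Call a map $T\to T'$ in $\PD$ \emph{cocartesian} if the square
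\[
\begin{array}{ccc}
\Omega(T)&\longrightarrow&\Omega(T')\\
\downarrow&&\downarrow\\
\cO(T)&\longrightarrow&\cO(T')
\end{array}
\]
is a pushout. We have to show that $B\to D$ is cocartesian.

We claim that $\iota Q\to\Env(Q\onto Q'')$ is cocartesian for every animated
pair. All corners of the square preserve colimits in the pair, so we check on
generators. For $u$ there is nothing to prove. For $v$ we must show that
\[
 \Omega^*_{\Gamma_\Z(y)}\otimes_{\Omega^*_{\Z[y]}}\Z[y]\longrightarrow
 \Gamma_\Z(y)
\]
is a filtered equivalence. Grade the four algebras by giving $y$ and $dy$
weight $1$, and equip them with a second decreasing filtration, by the degree
of forms. The bar construction computing the source inherits both structures.
In weight $w$ the second filtration is finite, because at most $w$ factors $dy$
can occur. We may therefore pass to its associated graded, that is, set the
de Rham differentials to zero. Writing $\Z[dy]$ for the exterior algebra, the
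map becomes
\[
 (\Gamma_\Z(y)\otimes\Z[dy])\otimes_{\Z[y]\otimes\Z[dy]}\Z[y]
 \longrightarrow\Gamma_\Z(y),
\]
which is an equivalence. This proves the claim.

Now consider $\iota B\to\Env(B\onto B'')\to\Env(B\onto R)$. The first map and
the composite are cocartesian. By pasting of pushouts, so is the second map.
Since $\Omega$ and $\cO$ preserve pushouts, so is its cobase change $B\to D$.
\end{proof}

\subsection{Conjugate filtration}

Fix an animated PD-pair $A$ and an animated $A''$-algebra $R$.

\begin{notation}\label{not:CX}
A \emph{family} is a set $X$ with a map to the anima $R$. It need be neither
injective nor generating. Put $A[X]=A\amalg\iota\Z[X]$. Then $R$ is an algebra
over $A[X]''=A''[X]$, and we set
\[
 C=\Crys_{R/A},\qquad C_X=\Crys_{R/A[X]}.
\]
Since $\Omega$ and $\cO$ preserve coproducts, \eqref{eq:dR} gives
\begin{equation}\label{eq:CX}
 C_X\simeq C\otimes_{\Omega^*_{\Z[X]}}\Z[X].
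\end{equation}
In particular, $X\mapsto C_X$ takes disjoint unions to tensor products over
$C$, and filtered unions to filtered colimits.
\end{notation}

\begin{proposition}\label{prop:bound}
If $R$ is quasisyntomic over $A''$, then for every family $X$ the $A$-module
underlying $C_X$ has Tor-amplitude $\le0$.
\end{proposition}

\begin{proof}
We forget Hodge filtrations. Put $B=A[X]$, let $M$ be a static $A$-module, and
put $K=C_X\otimes_AM$. By Lemma~\ref{lem:poincare} we have
$C_X\otimes\Q\simeq B\otimes\Q$, so $K\otimes\Q$ is static. It suffices to show
that $K\otimes\Fp$ is $1$-truncated for each prime $p$. Indeed, for $j>0$ the
group $\pi_jK$ is then torsion and has no element of prime order. Fix $p$, and
denote $-\otimes\Fp$ by a bar.

\emph{The filtration.} For an animated $\Fp$-algebra $S$, let $\Lambda(S)$ be
the graded algebra $\bigoplus_i(\bigwedge^iL_{S/\Fp})[-i]$. For a map
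$S\to S'$, left deriving from the case of polynomial maps gives
\[
 \textstyle\Lambda(S')\otimes_{\Lambda(S)}S\simeq
 \bigoplus_i(\bigwedge^iL_{S'/S})[-i].
\]
For a standard PD-pair $T$, filter $\ol{\Omega}{}^*_T$ increasingly by the
canonical truncations $\tau^{\le i}$, $i\in\N$, and give $\ol T$ the constant
filtration. By Lemma~\ref{lem:poincare} and Fact~\ref{fact:cartier}, the
associated graded of $\ol{\Omega}{}^*_T$ is $\Lambda(\ol T{}'')$. On associated
gradeds, the augmentation is the projection to $\ol T{}''$ followed by a
natural ring map $\varphi_T\colon\ol T{}''\to\ol T$. This map is the Frobenius
when $T=\iota\Z[X]$. Left derive all these data. Passing to the colimit or to
the associated graded of a filtration commutes with relative tensor products.
Hence $\ol C_X=\ol\Omega(\iota R)\otimes_{\ol\Omega(B)}\ol B$ has an exhaustive
increasing $\ol B$-linear filtration, indexed by $\N$, with graded pieces
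\[
 \textstyle W_i\otimes_{\ol B{}'',\varphi_B}\ol B,\qquad
 W_i=(\bigwedge^iL)[-i],\quad L=L_{\ol R/\ol B{}''}.
\]

\emph{The estimate.} The module $L$ is the cofiber of a map
$\ol R{}^{\oplus X}\to L_{\ol R/\ol A{}''}$, so it has Tor-amplitude in
$[0,1]$. Choose a free module $F$ and a map $F\to L$ surjective on $\pi_0$. Its
fiber is connective of Tor-amplitude $\le0$, hence flat. By
Fact~\ref{fact:wedge}, $W_i$ has Tor-amplitude $\le0$ over $\ol R$. As $R$ is
flat over $A''$, it also has Tor-amplitude $\le0$ over $\ol A{}''$.

By naturality, $\varphi_B$ is the tensor product of $\varphi_A$ and the
Frobenius $\varphi$ of $\Fp[X]$. So the graded pieces of
$\ol K=\ol C_X\otimes_{\ol A}\ol M$ are
\[
 \bigl(W_i\otimes_{\ol A{}'',\varphi_A}\ol M\bigr)
 \otimes_{\Fp[X],\varphi}\Fp[X].
\]
They are $1$-truncated, because $\ol M$ is connective and $1$-truncated and
$\varphi$ is flat. Extensions and filtered colimits preserve $1$-truncatedness,
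so $\ol K$ is $1$-truncated.
\end{proof}

\section{Affine crystalline site}\label{sec:site}

We now express the cohomology of the site as a \v{C}ech conerve, prove descent,
and deduce Theorem~\ref{thm:main}. We keep Notation~\ref{not:CX}.

\subsection{The \v{C}ech--Alexander complex}

\begin{definition}
Let $\Thick(R/A)$ be the $\infty$-category of animated PD-pairs $T$ under $A$,
equipped with a map $R\to T''$ of $A''$-algebras. The \emph{affine crystalline
site} $\Cris(R/A)$ is the opposite of the full subcategory where $R\to T''$ is
an equivalence. When $A$, $A''$ and $R$ are static, the \emph{static affine
crystalline site} is the part of $\Cris(R/A)$ where $T$ is static. Both carry
the indiscrete topology, so their Hodge-filtered cohomology is the limit of the
filtered algebras $\cO(T)$. The \emph{comparison map} $c$ is induced by the
maps
\[
 C\longrightarrow\Crys_{T''/A}\simeq\dR_{T/A}\longrightarrow\cO(T).
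\]
\end{definition}

Choose a family $X$ which generates $\pi_0R$ over $\pi_0A''$. Let $D^\nu$ be
the relative animated PD-envelope of $A''[X\times[\nu]]\onto R$ over
$A[X\times[\nu]]$. This defines a cosimplicial object $D^\bullet$ of
$\Cris(R/A)^{\mathrm{op}}$.

\begin{lemma}\label{lem:cech}
If a full subcategory $\mathcal T\subseteq\Thick(R/A)$ contains all $D^\nu$,
then $\lim_{T\in\mathcal T}\cO(T)\simeq\Tot\cO(D^\bullet)$.
\end{lemma}

\begin{proof}
For $T\in\mathcal T$, let $h(T)$ be the anima of lifts of $X\to R\to T''$ to
$T$. It is non-empty, since $T\to T''$ is surjective. By \eqref{eq:univ} and
Lemma~\ref{lem:basic}(1), $\Map(D^\bullet,T)$ is the \v{C}ech nerve
$h(T)^{\bullet+1}$, whose geometric realization is contractible. By Quillen's
Theorem~A \cite[Thm~4.1.3.1]{HTT}, the functor
$D^\bullet\colon\Delta\to\mathcal T$ is coinitial.
\end{proof}

For any family $Y$, put $C_Y^\bullet=C_{Y\times[\bullet]}$. By \eqref{eq:CX},
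this is the \v{C}ech conerve of $C\to C_Y$. Proposition~\ref{prop:env} gives
$C_X^\bullet\simeq\cO(D^\bullet)$ under $C$. Thus Lemma~\ref{lem:cech}
identifies the comparison map with
\begin{equation}\label{eq:c}
 c\colon C\longrightarrow\Tot C_X^\bullet.
\end{equation}

\subsection{Descent}

\begin{lemma}\label{lem:descent}
For every family $Y$, the map $C\to\Tot C_Y^\bullet$ is an equivalence on
associated graded pieces. If $Y$ is finite, it is an equivalence.
\end{lemma}

\begin{proof}
Put $E=\Omega^*_{\Z[Y]}$. On $E$-modules in $\DF$, consider the exact functor
\[
 F(M)=\fib\bigl(C\otimes_EM\to\Tot(C_Y^\bullet\otimes_EM)\bigr).
\]
If $M$ is a $\Z[Y]$-module, then $C\otimes_EM$ is a $C_Y$-module by
\eqref{eq:CX}. The augmented cosimplicial object is then split, so $F(M)=0$.
The dg ideals $\Omega^{\ge j}\subseteq E$, with their induced filtrations, have
successive quotients which are $\Z[Y]$-modules. Hence
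\[
 F(E)\simeq F(\Omega^{\ge j})\qquad\text{for all }j.
\]
If $Y$ is finite, the right side vanishes for $j>|Y|$. In general,
$\gr^m\Omega^{\ge j}=0$ for $m<j$. This property is preserved by tensoring over
$E$ with any module in $\DF$, and by limits. So $\gr^mF(E)=0$ for all $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Applied to \eqref{eq:c}, Lemma~\ref{lem:descent} proves the assertion on graded
pieces. It also proves the finitely generated case, where $X$ can be chosen
finite.

Suppose that $A$ is $N$-truncated and that $R$ is quasisyntomic over $A''$. It
remains to treat underlying objects. Let $Y$ run through the finite subsets of
$X$. Then $C_X^\bullet=\colim_YC_Y^\bullet$, and by
Proposition~\ref{prop:bound} all terms $C_Y^\nu=C_Y^\nu\otimes_AA$ are
$N$-truncated. On cosimplicial objects with $N$-truncated terms, $\pi_j\Tot$ is
computed by a partial totalization whose length depends only on $N-j$. This is
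a finite limit, so it commutes with filtered colimits. By
Lemma~\ref{lem:descent},
\[
 C\simeq\colim_Y\Tot C_Y^\bullet\simeq\Tot C_X^\bullet.\qedhere
\]
\end{proof}

\subsection{Classical crystalline cohomology}

Let $A=(A,I,\gamma)$ be a classical PD-pair and $R$ a static $A/I$-algebra. We
first specify the maps in Theorem~\ref{thm:main}(2).

If $p$ is nilpotent in $A$, then Fact~\ref{fact:CA} and the proof of
Lemma~\ref{lem:cech}, applied to classical envelopes, identify $\RGc(R/A)$ with
the cohomology of the static affine crystalline site. The map to $\RGc(R/A)$ is
the restriction to that site.

If $A$ is $p$-torsion free, then $\gamma$ descends to $A_n=A/p^nA$ for $n\ge1$.
Indeed, let $x=p^nz\in I$ and $k\ge1$, and write $k!=p^em$ with $m$ prime to
$p$. Then $e\le k-1$, so $m\gamma_k(x)=p^{nk-e}z^k$ lies in $p^nA$, and hence
so does $\gamma_k(x)$. With $R_n=R/p^nR$, one has by definition
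$\RGc(R/A)=\lim_n\RGc(R_n/A_n)$. By Lemma~\ref{lem:cech}, $\Cris(R/A)$ and
$\Thick(R/A)$ give the same limit of $\cO$. The map to $\RGc(R/A)$ is obtained
by restricting along the functors $\Thick(R_n/A_n)\to\Thick(R/A)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The ring $D^\nu$ is connective, and it is $0$-truncated by
Propositions~\ref{prop:env} and~\ref{prop:bound}. So $D^\nu$ and
$(D^\nu)''=R$ are static, and $D^\nu$ is a classical PD-pair by
Lemma~\ref{lem:basic}(2). Now Lemma~\ref{lem:cech} shows that the static site
has the same Hodge-filtered cohomology as $\Cris(R/A)$. This proves the first
assertion and (a).

For (b), the algebra $R_n=R\otimes_{A''}A_n''$ is quasisyntomic over $A_n''$.
By \eqref{eq:univ}, its cosimplicial envelope over $A_n$ is
$D^\bullet\amalg_AA_n$. Since $U$ preserves colimits and $A$ is $p$-torsion
free, the underlying cosimplicial ring is
$D^\bullet\otimes_AA_n=D^\bullet\otimes\Z/p^n$. By (a), we get
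\[
 \RGc(R_n/A_n)\simeq\Tot(D^\bullet\otimes\Z/p^n)\simeq
 (\Tot D^\bullet)\otimes\Z/p^n,
\]
compatibly in $n$. Passing to the limit exhibits $\RGc(R/A)$ as the derived
$p$-completion of $\Tot D^\bullet$.
\end{proof}

\begin{warning}
The boundedness hypothesis in Theorem~\ref{thm:main}(1) cannot be dropped. Let
$X$ be infinite, and let $K^\bullet$ be the cosimplicial envelope of $\Fp[X]$
over $\Fp$. Its terms are static, and
$H^j(K^\bullet)=H^j(\Omega^*_{\Fp[X]})$ is nonzero for every $j\ge0$. Let $A$
be an animated $\Fp$-algebra with infinitely many nonzero homotopy groups. For
$R=A[X]$ over $\iota A$, the comparison map is
$A\otimes_{\Fp}\Tot K^\bullet\to\Tot(A\otimes_{\Fp}K^\bullet)$. As a complex of
vector spaces, $A$ is both the sum and the product of the $(\pi_jA)[j]$. So on
$\pi_0$ this map is the inclusion
\[
 \bigoplus_j\pi_jA\otimes_{\Fp}H^j(K^\bullet)\longrightarrow
 \prod_j\pi_jA\otimes_{\Fp}H^j(K^\bullet),
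\]
which is not surjective.
\end{warning}

\begin{thebibliography}{SAG}

\bibitem[An]{An} B.~Antieau, \emph{Filtrations and cohomology II: the
Gauss--Manin connection}, arXiv:2511.14731.

\bibitem[Bh]{Bh} B.~Bhatt, \emph{$p$-adic derived de Rham cohomology},
arXiv:1204.6560.

\bibitem[BL]{BL} B.~Bhatt and J.~Lurie, \emph{The prismatization of $p$-adic
formal schemes}, arXiv:2201.06124.

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic
cohomology}, Ann. of Math. \textbf{196} (2022), 1135--1275.

\bibitem[GL]{GL} H.~Guo and S.~Li, \emph{Period sheaves via derived de Rham
cohomology}, arXiv:2008.06143.

\bibitem[Il]{Il} L.~Illusie, \emph{Complexe cotangent et d\'eformations I},
Lecture Notes in Math. 239, Springer, 1971.

\bibitem[Ka]{Ka} N.~Katz, \emph{Nilpotent connections and the monodromy
theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES
\textbf{39} (1970), 175--232.

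\bibitem[LL]{LL} S.~Li and T.~Liu, \emph{Comparison of prismatic cohomology
and derived de Rham cohomology}, arXiv:2012.14064.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Studies
170, Princeton University Press, 2009.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[Mag]{Mag} K.~Magidson, \emph{Divided powers and derived de Rham
cohomology}, arXiv:2405.05153.

\bibitem[Mao]{Mao} Z.~Mao, \emph{Revisiting derived crystalline cohomology},
arXiv:2107.02921.

\bibitem[Mat]{Mat} A.~Mathew, \emph{The Galois group of a stable homotopy
theory}, Adv. Math. \textbf{291} (2016), 403--541.

\bibitem[St]{St} The Stacks project authors, \emph{The Stacks project},
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
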